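\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}

\title[Totally real discs in closed Levi-flat hypersurfaces]
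{Polynomial Hulls of Totally Real Discs in Closed Levi-Flat Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M\subset\C^2$ be a closed nonsingular Levi-flat hypersurface.
Gorai and Mondal conjectured that every totally real disc in $M$ is
polynomially convex. We disprove this: the real algebraic hypersurface
$|zw-1|=|z|$ contains a real-analytic totally real disc whose polynomial
hull has interior points. The disc is rationally convex and bounds no
analytic disc, and its hull persists under all Lipschitz-small
perturbations. We also prove a corrected form of the conjecture, at $C^1$
regularity: a totally real disc in $M$ is polynomially convex if and only
if its hull does not meet both sides of $M$. The counterexample is built
from an analytic disc that passes through one of its own boundary points.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

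Polynomial approximation on a compact set $K\subset\C^2$ is governed by
its polynomial hull
\[
 \wh K=\{x\in\C^2:|P(x)|\le\max\nolimits_K|P|
 \text{ for every polynomial }P\}.
\]
If $K$ is a totally real disc, then the polynomials are dense in $C(K)$
exactly when $\wh K=K$; see \cite{HW,HaWe}. Such a disc is always locally
polynomially convex, but Wermer's example \cite{HW} shows that it may
contain the boundary of an analytic disc. One is thus led to ask which
real hypersurfaces force all of their totally real discs to be
polynomially convex.

The unit sphere has this property, by the work of J\"oricke \cite{Jor}.
So does the boundary of every strictly pseudoconvex domain with
polynomially convex closure; see Forstneri\v c and Stout \cite{FS},
Duval \cite{Duv}, and the account in \cite{Stout}. The corresponding
statement on removable singularities of CR functions needs no
pseudoconvexity, as Porten \cite{Por} showed.

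For Levi-flat hypersurfaces, the question was studied by Alexander
\cite{Alex} and by Gorai and Mondal \cite{GM}. The latter authors proved
that $C^2$ totally real discs are polynomially convex in every regular
level set $\{|h|=1\}$ of a holomorphic function on a Runge domain
\cite[Theorem~1.6]{GM}. They conjectured \cite[Conjecture~5.5]{GM} that
\emph{any totally real disc lying in a nonsingular Levi-flat hypersurface
in $\C^2$ is polynomially convex}. Mondal \cite{Mon} has recently placed
Wermer's disc in a Levi-flat hypersurface defined in a neighborhood of
that disc. As he points out, this leaves the conjecture open for
hypersurfaces that are closed in $\C^2$.

The difficulty in the closed case is that the hypersurface has to pass
through the whole hull. Closed leaves obstruct the mechanism of Wermer's
example: by the argument principle, a closed complex curve that misses a
disc $K$ also misses every analytic disc with boundary in $K$.

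We show that the conjecture is nevertheless false, already for a real
algebraic hypersurface whose leaves are conics. Moreover, it fails on an
open set of discs.

\begin{theorem}\label{thm:main}
The set
\begin{equation}\label{eq:M}
 M_0=\{(z,w)\in\C^2:|zw-1|=|z|\}
\end{equation}
is a closed, connected, nonsingular Levi-flat hypersurface. There are a
real-analytic totally real disc $K\subset M_0$ and an open ball
$B\subset\C^2$, centered at a point of $M_0$, with the following
properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.3em]
\item \emph{A hull with interior.}
We have $B\subset\wh K$. In particular, $K$ is not polynomially convex.
\item \emph{Stability.}
There is $\kappa>0$ such that, for every map $g:K\to\C^2$ with
$\sup|g|+\Lip(g)\le\kappa$, the polynomial hull of
\[
 K_g=\{x+g(x):x\in K\}
\]
contains $B$.
\item \emph{Absence of attached discs.}
The disc $K$ is rationally convex, and every analytic disc with boundary
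in $K$ is constant.
\end{enumerate}
\end{theorem}

The hull in Theorem~\ref{thm:main} meets both sides of $M_0$. Our second
result says that this is the only way in which the conjecture can fail.
It requires no first integral for the Levi foliation, and both the
hypersurface and the disc need only be of class $C^1$.

\begin{theorem}\label{thm:onesided}
Let $M=\{\rho=0\}$ be a Levi-flat hypersurface in an open set
$V\subset\C^2$, in the sense of Definition~\ref{def:leviflat}. Let
$K\subset M$ be a $C^1$ totally real disc with $\wh K\subset V$. Then $K$
is polynomially convex if and only if $\rho$ does not take both positive
and negative values on $\wh K$.
\end{theorem}

\begin{corollary}\label{cor:psh}
Let $M=\{\rho=0\}$ be a Levi-flat hypersurface in a pseudoconvex Runge
domain $V\subset\C^2$. Suppose that $\{\rho\le0\}=\{\psi\le0\}$ for some
plurisubharmonic function $\psi$ on $V$. Then every $C^1$ totally real
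disc $K\subset M$ is polynomially convex, and the polynomials are dense
in $C(K)$.
\end{corollary}

The choice $\psi=\log|h|$ gives the hypersurfaces of Gorai and Mondal.

The proof of Theorem~\ref{thm:main} rests on a familiar principle: a part
of a compact set that lies in the interior of the hull can be deleted
without changing the hull. The closest earlier example is the rationally
convex, but not polynomially convex, totally real disc of Duval and
Sibony \cite{DS}, and we claim no novelty for the principle itself. The
task is to carry it out inside a closed Levi-flat hypersurface. We write
down an analytic disc with boundary in $M_0$ whose interior passes
through one of its boundary points $p$. It belongs to a family of discs
that are attached to a single totally real annulus, keep the boundary
point $p$ fixed, and fill a neighborhood of $p$ with their interiors. The
annulus can therefore be cut open near $p$. Stability comes from a
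Bishop equation \cite{Bishop}, which we solve by a contraction in $L^2$
followed by a difference-quotient estimate, as in Yang and You
\cite[Lemma~5.1]{YY}.

For Theorem~\ref{thm:onesided} we sweep the disc by its characteristic
curves, as in \cite{Jor,FS,Duv}. Two properties of the Levi foliation
take the place of strict pseudoconvexity. A one-sided hull that touches a
leaf away from $K$ contains the entire leaf. In addition, the leaves near
an extreme characteristic curve are barriers which confine the hull to
$M$.

\section{Preliminaries}\label{sec:preliminaries}

We write $\Delta_r=\{\zeta\in\C:|\zeta|<r\}$, $\D=\Delta_1$ and
$\T=\partial\D$. The closed Euclidean ball in $\C^2$ with center $p$ and
radius $\ell$ is $\overline B(p,\ell)$. Norms in $L^2(\T)$ refer to
normalized arc length. An \emph{analytic disc} is a continuous map
$\overline\D\to\C^2$ that is holomorphic in $\D$. A compact set $K$ is
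\emph{rationally convex} if, for each $x\notin K$, some polynomial
vanishes at $x$ and has no zero on $K$.

\begin{definition}\label{def:leviflat}
A \emph{Levi-flat hypersurface} in an open set $V\subset\C^2$ is a set
$M=\{\rho=0\}$, where $\rho\in C^1(V,\R)$ and $d\rho\ne0$ on $M$, which
is foliated by complex curves. This means that $M$ has a topological
foliation whose flow boxes, in suitable local holomorphic coordinates,
have the form
\[
 (\xi,\sigma)\longmapsto(\xi,\lambda_\sigma(\xi)),
 \qquad\xi\in\D,\quad-1<\sigma<1,
\]
with each $\lambda_\sigma$ holomorphic. The graphs of the
$\lambda_\sigma$ are the \emph{plaques}. We call $M$ \emph{closed} if
$V=\C^2$.
\end{definition}

For hypersurfaces of class $C^2$, the foliation exists exactly when the
Levi form vanishes.

\begin{definition}\label{def:disc}
A \emph{totally real disc} in $M$ is a set $K=j(\overline\D)$, where
$j:\Delta_R\to M$ is a $C^1$ embedding, $R>1$, and no tangent plane of
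the surface $S=j(\Delta_R)$ is a complex line. The disc is
\emph{real analytic} if $j$ can be chosen real analytic.
\end{definition}

We use two classical theorems. The first is Rossi's local maximum
principle \cite{Rossi}, in its plurisubharmonic form; see \cite{Rosay}
and \cite[Theorem~1.1]{NRS}.

\begin{theorem}\label{thm:rossi}
Let $K\subset\C^2$ be compact, let $U$ be a bounded open set disjoint
from $K$, and let $\psi$ be plurisubharmonic near $\overline U$. For each
$x\in\wh K\cap U$ there is $x'\in\wh K\cap\partial U$ with
$\psi(x)\le\psi(x')$.
\end{theorem}

The second is due to Kaplan \cite{Kaplan}; see also \cite{HR}.

\begin{theorem}\label{thm:kaplan}
Every leaf of a topological foliation of the plane by curves is a
properly embedded line. There is a continuous real function on the plane
which is constant on each leaf and has no local maximum or minimum, even
in the weak sense.
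\end{theorem}

In a flow box, such a function is a strictly monotone function of the
transverse parameter. We also need two standard consequences of the
maximum principle, whose proofs we include.

\begin{lemma}\label{lem:delete}
Let $K\subset\C^2$ be compact and nonempty, and let $0<\ell<\ell'$. If
$\overline B(p,\ell')$ lies in the polynomial hull of
$K\cup\overline B(p,\ell)$, then $\overline B(p,\ell')\subset\wh K$.
\end{lemma}

\begin{proof}
Suppose that a polynomial $P$ has larger maximum modulus on
$\overline B(p,\ell)$ than on $K$. By hypothesis, the maximum of $|P|$ on
$\overline B(p,\ell')$ is then attained in $\overline B(p,\ell)$. Hence
$P$ is constant, which is absurd. Thus
$\overline B(p,\ell)\subset\wh K$, and $K\cup\overline B(p,\ell)$ has the
same hull as $K$.
\end{proof}

\begin{lemma}\label{lem:projection}
Let $K\subset\C^2$ be compact, and put
\begin{equation}\label{eq:XE}
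 X=\overline{\wh K\setminus K},\qquad E=X\cap K.
\end{equation}
Let $U$ be a bounded open set, let $h$ be holomorphic near
$\overline U$, and put
\[
 Y=h(X\cap\overline U),\qquad
 \Lambda=h\bigl((X\cap\partial U)\cup(E\cap\overline U)\bigr).
\]
Then each component of $\C\setminus\Lambda$ is either contained in $Y$ or
disjoint from $Y$. In particular, $E\ne\varnothing$ whenever
$X\ne\varnothing$.
\end{lemma}

\begin{proof}
Otherwise the compact set $Y$ has a boundary point outside $\Lambda$.
Near that point we find $\omega\notin Y$ with
\[
 m:=\dist(\omega,Y)<\dist(\omega,\Lambda).
\]
Choose $x\in X\cap\overline U$ with $|h(x)-\omega|=m$. Then
$x\in U\setminus K$. For small $\delta>0$, apply Theorem~\ref{thm:rossi}
to $1/|h-\omega|$ on
\[
 U_\delta=U\cap\{|h-\omega|>m/2\}\cap\{\dist(\cdot,K)>\delta\}.
\]
It gives $x_\delta\in\wh K\cap\partial U_\delta$ with
$|h(x_\delta)-\omega|\le m$. This point lies in $X\cap\overline U$, so
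equality holds. Hence $x_\delta\in\partial U$ or
$\dist(x_\delta,K)=\delta$. A limit point as $\delta\to0$ shows that
$\dist(\omega,\Lambda)\le m$, a contradiction.

For the last assertion, let $U$ be a ball containing $X$ and let $h$ be a
coordinate function. If $E$ were empty, then $\Lambda$ would be empty,
and the nonempty compact set $Y$ would equal $\C$.
\end{proof}

\section{A Levi-flat quartic and a self-intersecting analytic disc}
\label{sec:construction}

\subsection{A pencil of disjoint conics}

The polynomials $zw-1$ and $z$ have no common zero, so
\[
 f(z,w)=\frac{zw-1}{z}=w-\frac1z
\]
is a holomorphic map $\C^2\to\PP^1$. The pair $(w,f)$ is a biholomorphism
\begin{equation}\label{eq:coordinates}
 \C^2\longrightarrow\{(w,f)\in\C\times\PP^1:f\ne w\},
 \qquad\text{with inverse given by }z=\frac1{w-f}.
\end{equation}
In particular, $f$ is a submersion. Therefore $M_0=f^{-1}(\T)$ is a
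closed nonsingular real-analytic hypersurface, foliated by the conics
$z(w-e^{i\beta})=1$. The map $(z,f)$ identifies $M_0$ with
$(\C\setminus\{0\})\times\T$, so $M_0$ is connected. This proves the
first assertion of Theorem~\ref{thm:main}.

\subsection{The central disc}

Put
\[
 a=\frac27,\qquad b=\frac{17}{14},\qquad
 r=a^2(1-a^2)=\frac{180}{2401},
\]
and define the rational functions
\begin{equation}\label{eq:data}
 \tau(\zeta)=\frac{\zeta^2(1-a\zeta)}{\zeta-a},\qquad
 Z(\zeta)=\frac{(\zeta-a)(\zeta-b)}{r(b-a)},\qquad
 W=\tau+\frac1Z.
\end{equation}

\begin{lemma}\label{lem:central}
The map $F_0=(Z,W)$ is holomorphic on $\Delta_b$, satisfies
$f\circ F_0=\tau$, and has the following properties.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.3em]
\item We have $\tau(e^{i\theta})=e^{i\varphi(\theta)}$, where $\varphi$
is real analytic and real valued, $\varphi(0)=0$, $\varphi'\ge1/5$ and
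$\varphi(\theta+2\pi)=\varphi(\theta)+2\pi$.
\item $F_0(1/2)=F_0(1)$.
\item $W'$ has no zero on $\T\cup\{1/2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The partial fraction expansions
\[
 \tau=-a\zeta^2+(1-a^2)(\zeta+a)+\frac r{\zeta-a},\qquad
 \frac1Z=\frac r{\zeta-b}-\frac r{\zeta-a}
\]
give
\begin{equation}\label{eq:W}
 W=-a\zeta^2+(1-a^2)(\zeta+a)+\frac r{\zeta-b}.
\end{equation}
Thus $F_0$ is holomorphic on $\Delta_b$, and $f\circ F_0=W-1/Z=\tau$.

The function $\tau$ is the quotient of $\zeta^2$ by a Blaschke factor. It
is therefore unimodular on $\T$, with winding number one, and
$\tau(1)=1$. Moreover,
\[
 \varphi'(\theta)=2-\frac{1-a^2}{|e^{i\theta}-a|^2}
 \ge2-\frac{1+a}{1-a}=\frac15.
\]
This proves (a). Since $a+b=3/2$, the quadratic polynomial $Z$ takes the
same value at $1/2$ and at $1$. Also $\tau(1/2)=1=\tau(1)$, and (b)
follows.

By \eqref{eq:W}, the zeros of $W'$ are the roots of the cubic equation
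\begin{equation}\label{eq:cubic}
 \Bigl(\frac{45}{28}-\zeta\Bigr)\Bigl(\frac{17}{14}-\zeta\Bigr)^2
 =\frac{45}{343}.
\end{equation}
The left side is strictly decreasing on $[-1,1]$. Its values at $1/2$ and
$1$ are $775/1372>45/343$ and $153/5488<45/343$. Hence there is exactly
one root in $[-1,1]$, and it lies in $(1/2,1)$. If there were a nonreal
root on $\T$, its conjugate would be the third root, and the sum of the
roots would be less than $3$. But this sum is $45/28+17/7=113/28$. This
proves (c).
\end{proof}

We denote the double point by
\[
 p=F_0(1/2)=F_0(1)\in M_0.
\]

\subsection{A totally real annulus and its attached discs}

For $(\alpha,\beta)\in\C^2$ near the real curve
$\Gamma=\{(\theta,\varphi(\theta)):\theta\in\R\}$, put
\begin{equation}\label{eq:Theta}
 \Theta(\alpha,\beta)=
 \Bigl(\frac1{W(e^{i\alpha})-e^{i\beta}},\,W(e^{i\alpha})\Bigr).
\end{equation}
On $\Gamma$ the denominator equals $1/Z(e^{i\theta})\ne0$. In the
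coordinates \eqref{eq:coordinates}, the map $\Theta$ reads
$(W(e^{i\alpha}),e^{i\beta})$. Thus it sends real points to $M_0$, and it
is locally biholomorphic along $\Gamma$ by Lemma~\ref{lem:central}(c).

Both $\Theta$ and $\Gamma$ are invariant under translation by
$(2\pi,2\pi)$. In the quotient by this translation, $\Gamma$ becomes a
circle on which $\Theta$ is injective, by Lemma~\ref{lem:central}(a).
Consequently $\Theta$ is biholomorphic on a neighborhood of that circle.
Fix $\varepsilon>0$ so small that the strip
\[
 \Sigma=\{(\alpha,\beta)\in\R^2:|\beta-\varphi(\alpha)|\le3\varepsilon\}
\]
projects into this neighborhood. Then $A=\Theta(\Sigma)$ is an embedded
real-analytic totally real annulus in $M_0$.

To deform $F_0$, we keep $W$ fixed and vary $\tau$. For $c\in\C$, set
\[
 R_c=\zeta^2(1-a\zeta)+c(\zeta-1),\qquad
 R_c^*=\zeta-a+\bar c\,\zeta^2(1-\zeta),\qquad
 \tau_c=\frac{R_c}{R_c^*}.
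\]
On $\T$ we have $R_c^*=\zeta^3\overline{R_c}$. For small $c$ we may
therefore write $\tau_c(e^{i\theta})=e^{i\varphi_c(\theta)}$, where
$\varphi_c$ is real, depends smoothly on $(c,\theta)$, and satisfies
\[
 \varphi_0=\varphi,\qquad\varphi_c(0)=0,\qquad
 \varphi_c(\theta+2\pi)=\varphi_c(\theta)+2\pi.
\]
Put $\gamma_c(\theta)=(\theta,\varphi_c(\theta))$. For an analytic disc
$u=(u_1,u_2)$ of small supremum norm, define
\begin{equation}\label{eq:Fcu}
 F_{c,u}(\zeta)=\left(
 \frac{R_c^*(\zeta)}
 {R_c^*(\zeta)\,W(\zeta e^{iu_1(\zeta)})-R_c(\zeta)\,e^{iu_2(\zeta)}},\
 W(\zeta e^{iu_1(\zeta)})\right),
 \qquad F_c=F_{c,0}.
\end{equation}
The term $u$ will absorb the perturbation in Theorem~\ref{thm:main}(ii).

\begin{lemma}\label{lem:family}
There are $\eta\in(0,1/4)$ and $C_1>0$ such that the following hold for
$|c|\le\eta$ and $\norm u_\infty\le\eta$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.3em]
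\item $F_{c,u}$ is an analytic disc,
$\norm{F_{c,u}-F_c}_\infty\le C_1\norm u_\infty$, and
\begin{equation}\label{eq:boundary}
 F_{c,u}(e^{i\theta})=\Theta\bigl(\gamma_c(\theta)+u(e^{i\theta})\bigr).
\end{equation}
\item $|\varphi_c-\varphi|\le\varepsilon$ and $F_c(1)=p$.
\item The map $\Phi(\zeta,c)=F_c(\zeta)$ is a homeomorphism from
\[
 \Pi=\{|\zeta-1/2|\le\eta\}\times\{|c|\le\eta\}
\]
onto a neighborhood of $p$ in $\C^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $c=0$ and $u=0$, the denominator in \eqref{eq:Fcu} is
\[
 (\zeta-a)(W-\tau)=\frac{r(b-a)}{\zeta-b},
\]
and we recover the disc $F_0$ of Lemma~\ref{lem:central}. This
denominator has no zero on $\overline\D$, so it stays bounded away from
zero when $c$ and $u$ are small. The first two claims in (a) follow.
Dividing numerator and denominator by $R_c^*$ gives \eqref{eq:boundary}.
Part (b) follows from continuity and from $\gamma_c(0)=\gamma_0(0)$.

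In the coordinates \eqref{eq:coordinates} we have
$\Phi(\zeta,c)=(W(\zeta),\tau_c(\zeta))$. Here $W'(1/2)\ne0$, while
\[
 \tau_c(1/2)=\frac{12-28c}{12+7\bar c}
 =1-\frac{28c+7\bar c}{12}+O(|c|^2).
\]
The real-linear map $c\mapsto28c+7\bar c$ is invertible. Hence $\Phi$ is
a local diffeomorphism at $(1/2,0)$, which gives (c) for small $\eta$.
\end{proof}

\subsection{Cutting the annulus}\label{sec:cut}

The order of the next two choices matters. First choose $\ell>0$ with
\begin{equation}\label{eq:ell}
 \overline B(p,4\ell)\subset\Phi(\Pi).
\end{equation}
Then, using $F_c(1)=p$ and uniform continuity, choose $\delta\in(0,1)$
with
\begin{equation}\label{eq:delta}
 |F_c(e^{i\theta})-p|\le\ell
 \qquad(|\theta|\le3\delta,\ |c|\le\eta).
\end{equation}
Consider the plane regions
\begin{align*}
 Q&=\{2\delta\le\alpha\le2\pi-2\delta,\
      |\beta-\varphi(\alpha)|\le2\varepsilon\},\\
 Q^+&=\{\delta<\alpha<2\pi-\delta,\
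      |\beta-\varphi(\alpha)|<3\varepsilon\}.
\end{align*}
The open set $Q^+$ is simply connected and contains the compact set $Q$.
Let $D$ be the image of $\overline{\Delta_s}$ under a Riemann map
$\D\to Q^+$, with $s<1$ so close to $1$ that $Q\subset D$. We define
\begin{equation}\label{eq:K}
 K=\Theta(D)\subset A.
\end{equation}
Since $\Theta$ embeds $Q^+$, this is a real-analytic totally real disc in
$M_0$. We take for $B$ the interior of $\overline B(p,3\ell)$.

\section{The hull of the cut annulus: Hardy data and stability}
\label{sec:hull}

By construction, the boundary of each $F_c$ lies in
$K\cup\overline B(p,\ell)$, and the discs $F_c$ cover
$\overline B(p,4\ell)$. Lemma~\ref{lem:delete} therefore already gives
Theorem~\ref{thm:main}(i). To prove (ii), we attach a nearby family of
discs to $K_g$.

\subsection{The boundary equation}

Let $P_-$ be the orthogonal projection of $L^2(\T,\C^2)$ onto the span of
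the negative frequencies. We identify functions on $\T$ with
$2\pi$-periodic functions of $\theta$, and put
\[
 N=\max\{|\gamma_c'(\theta)|:|c|\le\eta,\ \theta\in\R\}.
\]
The following proof uses the method of \cite[Lemma~5.1]{YY}.

\begin{lemma}\label{lem:hardy}
Let $G:\R^2\to\C^2$ be invariant under translation by $(2\pi,2\pi)$, and
suppose that $\sup|G|\le\mu$ and $\Lip(G)\le\mu$, where $\mu\le1/4$. For
each $|c|\le\eta$ there is a continuous map $v_c:\T\to\R^2$ such that
\begin{equation}\label{eq:uc}
 u_c=v_c+G(\gamma_c+v_c)
\end{equation}
is the boundary function of an analytic disc. We have
\begin{equation}\label{eq:bounds}
 \norm{v_c}_\infty\le8N\mu,\qquad\norm{u_c}_\infty\le(8N+1)\mu,
\end{equation}
and $u_c(\zeta)$ is jointly continuous in $\zeta\in\D$ and $c$.
\end{lemma}

\begin{proof}
\emph{The fixed point.}
For $v\in L^2(\T,\R^2)$, the function $G(\gamma_c+v)$ is bounded and
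$2\pi$-periodic. The map
\[
 v\longmapsto-2\re P_-G(\gamma_c+v)
\]
has Lipschitz constant at most $2\mu\le1/2$ on $L^2(\T,\R^2)$. Let $v_c$
be its fixed point, which has mean zero. The conjugate of a function in
the range of $P_-$ has only positive frequencies. Therefore
$P_-v_c=-P_-G(\gamma_c+v_c)$, that is, $P_-u_c=0$.

\smallskip
\noindent\emph{The uniform bound.}
The operator $\re P_-$ commutes with translations in $\theta$. Hence
\[
 \norm{v_c(\cdot+s)-v_c}_2
 \le2\mu\bigl(N|s|+\norm{v_c(\cdot+s)-v_c}_2\bigr),
\]
and the left side is at most $4N\mu|s|$. Divide by $|s|$ and let
$s\to0$. By the Parseval and Fatou theorems, the Fourier coefficients of
$v_c$ satisfy $\sum n^2|\hat v_c(n)|^2\le(4N\mu)^2$. Since
$\hat v_c(0)=0$, the Cauchy--Schwarz inequality yields
\[
 \sum_n|\hat v_c(n)|\le\frac\pi{\sqrt3}\,4N\mu\le8N\mu.
\]
Thus $v_c$ and $u_c$ are continuous and satisfy \eqref{eq:bounds}. As
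$P_-u_c=0$, the Poisson extension of $u_c$ is an analytic disc.

\smallskip
\noindent\emph{Continuity in the parameter.}
Comparing the fixed-point equations for $c$ and $c'$ gives
\[
 \norm{v_c-v_{c'}}_2\le4\mu\norm{\gamma_c-\gamma_{c'}}_\infty.
\]
So $c\mapsto u_c$ is continuous into $L^2(\T,\C^2)$, and the Cauchy
integral formula gives the last assertion.
\end{proof}

\subsection{Covering the missing part of the boundary}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
\emph{Pulling back the perturbation.}
The map $\Theta$ is biholomorphic near $D$ in $\C^2$. For $y$ near $D$
and small $v\in\C^2$ we can therefore write
\[
 \Theta^{-1}(\Theta(y)+v)=y+H(y,v)\,v,
\]
with a holomorphic matrix function $H$. Let
$\sup|g|+\Lip(g)\le\kappa$, with $\kappa$ small, and put
\[
 G(y)=H\bigl(y,g(\Theta(y))\bigr)\,g(\Theta(y))\qquad(y\in D).
\]
Then
\begin{equation}\label{eq:Kg}
 \Theta(y+G(y))\in K_g\qquad(y\in D),
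\end{equation}
and both $\sup|G|$ and $\Lip(G)$ are bounded by a fixed multiple of
$\kappa$. Extend each real component of $G$ to $\R^2$ with the same
supremum norm and Lipschitz constant. Multiply by a fixed smooth cutoff
that equals $1$ on $D$ and has compact support in $Q^+$, and extend
periodically. The resulting map agrees with $G$ on $D$ and satisfies the
hypotheses of Lemma~\ref{lem:hardy} with $\mu=C_2\kappa$, where $C_2$
does not depend on $g$.

Put $\widetilde F_c=F_{c,u_c}$. By \eqref{eq:bounds} and
Lemma~\ref{lem:family}(a),(b), we can fix $\kappa$ so small that, for all
$|c|\le\eta$, the disc $\widetilde F_c$ is defined and
\begin{gather}
 \norm{\widetilde F_c-F_c}_\infty\le\ell,\label{eq:close}\\
 \gamma_c(\theta)+v_c(\theta)\in Q
 \qquad(3\delta\le\theta\le2\pi-3\delta).\label{eq:inQ}
\end{gather}

\smallskip
\noindent\emph{The boundaries.}
By \eqref{eq:boundary} and \eqref{eq:uc},
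\[
 \widetilde F_c(e^{i\theta})=\Theta(y+G(y)),
 \qquad y=\gamma_c(\theta)+v_c(\theta).
\]
For $3\delta\le\theta\le2\pi-3\delta$, this point lies in $K_g$ by
\eqref{eq:inQ} and \eqref{eq:Kg}. For $|\theta|\le3\delta$, it lies in
$\overline B(p,2\ell)$ by \eqref{eq:delta} and \eqref{eq:close}. The
maximum principle now shows that $\widetilde F_c(\overline\D)$ is
contained in the polynomial hull of $K_g\cup\overline B(p,2\ell)$.

\smallskip
\noindent\emph{The interiors.}
The map $\widetilde\Phi(\zeta,c)=\widetilde F_c(\zeta)$ is continuous on
$\Pi$. Fix $x\in\overline B(p,3\ell)$. By \eqref{eq:ell} and
\eqref{eq:close},
\[
 x'\longmapsto x-(\widetilde\Phi-\Phi)\bigl(\Phi^{-1}(x')\bigr)
\]
is a continuous self-map of $\overline B(p,4\ell)$. Brouwer's theorem
gives a fixed point $x'$, and then $\widetilde\Phi(\Phi^{-1}(x'))=x$.
Thus the discs $\widetilde F_c$ cover $\overline B(p,3\ell)$, and this
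ball lies in the hull of $K_g\cup\overline B(p,2\ell)$.
Lemma~\ref{lem:delete} gives $\overline B(p,3\ell)\subset\wh{K_g}$.
\end{proof}

\subsection{Rational convexity}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
Let $x=(z_0,w_0)$ be a point such that every polynomial vanishing at $x$
has a zero on $K$. We must show that $x\in K$. Let $P_1,P_2$ be
polynomials, with $P_2$ zero-free on $K$. Then $P_2(x)\ne0$. Considering
the polynomial $P_2(x)P_1-P_1(x)P_2$, we see that
\begin{equation}\label{eq:rational}
 (P_1/P_2)(x)\in(P_1/P_2)(K).
\end{equation}
Since $z$ has no zero on $M_0$, it follows that $z_0\ne0$ and that
$f(x)=e^{i\beta}$ for some real $\beta$.

Put $K_\beta=K\cap\{f=e^{i\beta}\}$. The function
$k=(1+e^{-i\beta}f)/2$ equals $1$ at $x$ and on $K_\beta$, and has
modulus less than $1$ elsewhere on $K$. Apply \eqref{eq:rational} to
$P(z)k^n$, where $P$ is a polynomial in one variable, and let
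$n\to\infty$. We obtain
\begin{equation}\label{eq:fiber}
 |P(z_0)|\le\max_{K_\beta}|P(z)|.
\end{equation}
As $\varphi$ is increasing, $A\cap\{f=e^{i\beta}\}$ is the homeomorphic
image of a single horizontal segment of $\Sigma$. The function $z$ is
injective on this leaf. Hence $z(K_\beta)$ is a compact subset of an arc
in $\C$, and it is polynomially convex by Runge's theorem. By
\eqref{eq:fiber}, $z_0\in z(K_\beta)$, and so $x\in K_\beta$. Thus $K$ is
rationally convex.

Now let $F$ be an analytic disc with $F(\T)\subset K$. A polynomial $P$
without zeros on the contractible set $K$ has a continuous logarithm
there. By the argument principle, $P\circ F$ has no zero in $\D$.
Rational convexity gives $F(\D)\subset K$, and $F$ is constant because
$K$ is totally real.
\end{proof}

\section{One-sided hulls and polynomial convexity}\label{sec:onesided}

One implication in Theorem~\ref{thm:onesided} is trivial. For the other,
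after changing the sign of $\rho$ if necessary, we assume throughout
Sections~\ref{sec:boxes}--\ref{sec:extreme} that
\begin{equation}\label{eq:side}
 \rho\le0\quad\text{on }\wh K.
\end{equation}
Let $S\supset K$ be the open surface of Definition~\ref{def:disc}, and
let $X$ and $E$ be as in \eqref{eq:XE}.

\subsection{Characteristic curves and long flow boxes}\label{sec:boxes}

The Levi foliation induces a topological foliation of $S$ by curves.
Indeed, at a point of $S$ choose affine coordinates $(\xi,t)$ in which
the tangent space of $M$ is $\{\im t=0\}$. The nearby plaques are graphs
$t=\lambda_\sigma(\xi)$ with small derivative. Since $S$ is totally real,
after a rotation of $\xi$ it is cut out in $M$ by a $C^1$ equation
$\im\xi=\chi(\re\xi,\re t)$. By the implicit function theorem with
parameters, the equation
\[
 \im\xi=\chi\bigl(\re\xi,\re\lambda_\sigma(\xi)\bigr)
\]
determines $\im\xi$ as a continuous function of $(\re\xi,\sigma)$. Thus
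$(\re\xi,\sigma)$ is a foliation chart on $S$. The leaves of this
foliation are the \emph{characteristic curves}. As $S$ is homeomorphic to
the plane, Theorem~\ref{thm:kaplan} applies to them.

We shall use the following cone estimate. Suppose that, on a bidisc in
holomorphic coordinates $(\xi,t)$, with $t=s+iy$, we have
\begin{equation}\label{eq:slope}
 \rho_y<0,\qquad|\rho_s|\le\tfrac12|\rho_y|.
\end{equation}
Let $(\xi,\lambda)\in M$ and $(\xi,t)$ be points of the bidisc. The mean
value theorem on the segment joining them gives
\begin{align}
 \im(t-\lambda)&\ge-\tfrac12|\re(t-\lambda)|
 &&\text{if }\rho(\xi,t)\le0,\label{eq:cone}\\
 |\im(t-\lambda)|&\le\tfrac12|\re(t-\lambda)|
 &&\text{if }\rho(\xi,t)=0.\label{eq:doublecone}
\end{align}

\begin{lemma}\label{lem:longbox}
Let $q\in K$, let $L$ be the leaf of $M$ through $q$, and let $\gamma_q$
be the characteristic curve through $q$. There are a compact arc
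$\gamma\subset\gamma_q$ and holomorphic coordinates $(\xi,t)$ near a
closed disc $\overline\D\times\{0\}\subset L$ such that:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.3em]
\item $q\in K\cap(\overline\D\times\{0\})\subset\gamma
\subset\D\times\{0\}$;
\item every point of $M$ sufficiently close to $q$ lies on a graph
$t=\lambda(\xi)$ contained in $M$, with $\lambda$ holomorphic near
$\overline\D$, and $\max_{\overline\D}|\lambda|\to0$ as the point tends
to $q$;
\item $\rho_s=0$ and $\rho_y<0$ on $\overline\D\times\{0\}$, where
$t=s+iy$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curve $\gamma_q$ is properly embedded in $S$, so $\gamma_q\cap K$
lies in a compact subarc $\gamma$. Cover $\gamma$ by small plaques of $L$
that meet $S$ only along $\gamma_q$. Their union contains a simply
connected, relatively compact neighborhood of $\gamma$ in $L$.
Parametrize this neighborhood conformally by $\iota:\Delta_R\to L$, where
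$R>1$ and $\gamma\subset\iota(\D)$.

The components of $\iota'$ have no common zero, so there is a holomorphic
map $n:\Delta_R\to\C^2$ with $\det(\iota',n)=1$. Fix $R'\in(1,R)$. The
map $(\xi,t)\mapsto\iota(\xi)+t\,n(\xi)$ is injective and locally
biholomorphic along $\overline{\Delta_{R'}}\times\{0\}$. It therefore
defines coordinates near this disc, and (a) holds. The disc is simply
connected, so its holonomy is trivial. The plaques near $q$ thus continue
to pairwise disjoint graphs over $\overline{\Delta_{R'}}$, which gives
(b).

Along the disc we have $\rho_\xi=0$, and hence $\rho_t\ne0$. Take nonzero
graphs $\lambda_j\to0$ as in (b). They have no zeros, and uniformly in
$\xi$,
\[
 0=\rho(\xi,\lambda_j(\xi))
 =2\re\bigl(\rho_t(\xi,0)\lambda_j(\xi)\bigr)+o(|\lambda_j(\xi)|).
\]
It follows that a continuous branch of $\arg\rho_t(\xi,0)$ is a uniform
limit of harmonic functions of the form $c_j-\arg\lambda_j$, with
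constants $c_j$. So this branch is harmonic on $\Delta_{R'}$. After
multiplying $t$ by a zero-free holomorphic function of $\xi$, we may
assume that it is identically $\pi/2$. Since
$2\rho_t=\rho_s-i\rho_y$, this is (c).
\end{proof}

\subsection{Propagation along the leaves}

\begin{lemma}\label{lem:open}
For every leaf $L$ of $M$, the set $L\cap(\wh K\setminus K)$ is open
in $L$.
\end{lemma}

\begin{proof}
Let $q$ belong to this set. Choose coordinates $(\xi,t)$ centered at $q$
in which the plaque through $q$ is $\{t=0\}$. After rotating $t$, we may
work in a small closed bidisc that misses $K$ and on which
\eqref{eq:slope} holds. By \eqref{eq:side} and \eqref{eq:cone}, no point
of $X$ in this bidisc satisfies
\begin{equation}\label{eq:forbidden}
 \im t<-|\re t|.
\end{equation}

Suppose that $q$ is not an interior point. Then, for some small $r_0>0$,
the compact set
\[
 T=\{\xi:|\xi|=r_0,\ (\xi,0)\in X\}
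\]
is not the whole circle. By Runge's theorem there is a polynomial $P$
with $P(0)=0$ and $|P+i|<1/2$ on $T$. By compactness, there is a small
$d>0$ such that
\begin{equation}\label{eq:rim}
 |P(\xi)+i|<1/2\quad\text{whenever }(\xi,t)\in X,\ |\xi|=r_0,\ |t|\le d.
\end{equation}
Put
\[
 m=1+\max_{|\xi|\le r_0}|P|,\qquad\nu=\frac d{5m},\qquad
 h=t-\nu P(\xi),\qquad U=\Delta_{r_0}\times\Delta_d.
\]

Consider a point of $\overline U$ at which $h=-i\mu$, with
$0\le\mu\le3\nu m$. There $t=\nu P(\xi)-i\mu$, so $|t|<d$. If the point
belonged to $X\cap\partial U$, we would have $|\xi|=r_0$, and
\eqref{eq:rim} would imply \eqref{eq:forbidden}. Hence the segment from
$0$ to $-3i\nu m$ misses the set $\Lambda$ of
Lemma~\ref{lem:projection}. For $\mu=3\nu m$, inequality
\eqref{eq:forbidden} holds for all $|\xi|\le r_0$, so the endpoint
$-3i\nu m$ is not in $h(X\cap\overline U)$. By
Lemma~\ref{lem:projection}, neither is $0$. This contradicts $h(q)=0$.
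\end{proof}

\begin{proposition}\label{prop:trace}
We have $\wh K\cap M=K$.
\end{proposition}

\begin{proof}
Suppose that a leaf $L$ meets $\wh K\setminus K$. Let $L'$ be the closure
of $L\cap(\wh K\setminus K)$ in the leaf topology. We claim that $L'$ is
open in $L$. At points outside $K$, this is Lemma~\ref{lem:open}. At a
point $q\in L'\cap K$, consider the disc $\Omega=\D\times\{0\}$ of
Lemma~\ref{lem:longbox}. Since $\Omega\cap K$ lies in a compact arc, the
set $\Omega\setminus K$ is connected and dense in $\Omega$. Its
intersection with $\wh K$ is nonempty and relatively closed, and it is
open by Lemma~\ref{lem:open}. Hence $\Omega\setminus K\subset\wh K$ and
$\Omega\subset L'$, which proves the claim.

It follows that $L=L'\subset\wh K$. The closure of $L$ in $\C^2$ is then
a compact subset of $M$, and it is a union of leaves. The function
$|z|^2+|w|^2$ attains its maximum on this set. This is impossible,
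because that function is strictly subharmonic on every leaf.
\end{proof}

\subsection{An extreme characteristic curve}\label{sec:extreme}

\begin{proof}[Proof of Theorem~\ref{thm:onesided}]
Assume \eqref{eq:side}, and suppose that $X\ne\varnothing$. Then
$E\ne\varnothing$ by Lemma~\ref{lem:projection}. Let $\Psi:S\to\R$ be the
function given by Theorem~\ref{thm:kaplan} for the characteristic
foliation. Choose $q\in E$ at which $\Psi|_E$ is maximal, and take the
arc $\gamma$ and the coordinates of Lemma~\ref{lem:longbox} at $q$.

\smallskip
\noindent\emph{The position of $E$.}
Along $\gamma$, the tangent space of $M$ is $\{\im dt=0\}$. Since $S$ is
totally real, $\re t$ has nonzero differential on $S$ there. Near each
point of $\gamma$, the functions $\re t$ and $\Psi-\Psi(q)$ on $S$
therefore both vanish exactly on $\gamma_q$ and change sign across it. As
$\gamma$ is connected, their signs either agree throughout a neighborhood
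of $\gamma$ or are opposite throughout one. Hence $\re t$ does not change
sign on $E$ near $\gamma$. We treat the case $\re t\le0$; the other is
symmetric.

For small $d>0$, put $U=\D\times\Delta_{5d}$. By
Lemma~\ref{lem:longbox}(c), we may assume that \eqref{eq:slope} holds on
$\overline U$. By Proposition~\ref{prop:trace} and
Lemma~\ref{lem:longbox}(a), the set $X$ meets $\overline\D\times\{0\}$
only in $\gamma$. After decreasing $d$, we thus have
\begin{equation}\label{eq:position}
 X\cap(\T\times\overline{\Delta_{5d}})=\varnothing,
 \qquad E\cap\overline U\subset\{\re t\le0\}.
\end{equation}

\smallskip
\noindent\emph{The barrier.}
Since $q\in X$, there are points $x_0=(\xi_0,t_0)\in\wh K\setminus K$
arbitrarily close to $q$. By Proposition~\ref{prop:trace}, they do not
lie in $M$. As $\rho_y<0$, there is a point of $M$ close to $x_0$ with
the same values of $\xi$ and $\re t$. Let $t=\lambda(\xi)$ be the graph
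through it given by Lemma~\ref{lem:longbox}(b), and put
$h=t-\lambda(\xi)$. If $x_0$ is close enough to $q$, then $|\lambda|<d$
on $\overline\D$ and
\[
 h(x_0)=i\mu\quad\text{with }0<\mu<d.
\]
The sign of $\mu$ comes from \eqref{eq:cone}.

By \eqref{eq:position} and \eqref{eq:doublecone}, the set $\Lambda$ of
Lemma~\ref{lem:projection} is contained in
\[
 \{\omega:|\omega|\ge4d\}\ \cup\
 \{\omega:\re\omega\le d,\ |\im\omega|\le\tfrac12|\re\omega|\}.
\]
Go from $i\mu$ to $2id$ along the imaginary axis, and then to $-2id$
along the right half of the circle $|\omega|=2d$. On this half circle,
$|\im\omega|\le\frac12\re\omega$ implies $\re\omega\ge4d/\sqrt5>d$. The
path therefore misses $\Lambda$. Its initial point belongs to
$h(X\cap\overline U)$, while its endpoint does not, by \eqref{eq:side}
and \eqref{eq:cone}. This contradicts Lemma~\ref{lem:projection}. Hence
$X=\varnothing$, that is, $\wh K=K$.
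\end{proof}

\subsection{The plurisubharmonic corollary}

\begin{proof}[Proof of Corollary~\ref{cor:psh}]
Since $V$ is pseudoconvex and Runge, it contains $\wh K$. Choose an open
set $V'$ with $\wh K\subset V'\Subset V$. Theorem~\ref{thm:rossi},
applied on $V'\setminus K$, gives $\psi\le\max_K\psi\le0$ on $\wh K$.
Thus $\rho\le0$ on $\wh K$, and $K$ is polynomially convex by
Theorem~\ref{thm:onesided}. On a compact subset of a $C^1$ totally real
manifold, every continuous function is a uniform limit of functions
holomorphic near that subset \cite{HaWe}. The Oka--Weil theorem now gives
the density of the polynomials in $C(K)$.
\end{proof}

\begin{remark}
The hypersurface $M_0$ is the level set $\{|f|=1\}$ of a function that is
holomorphic off the line $\{z=0\}$, and this line is disjoint from $M_0$.
So in the theorem of Gorai and Mondal one cannot replace ``holomorphic''
by ``meromorphic'', even for a rational function with a single polar line
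and no point of indeterminacy. We do not know whether a totally real disc
in an arbitrary closed Levi-flat hypersurface must be rationally convex.
\end{remark}

\end{document}
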